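\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathsf{P}}
\newcommand{\Bach}{\mathsf{B}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\vmu}{\vec{\boldsymbol{\mu}}}
\newcommand{\one}{\mathbf{1}}
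\newcommand{\val}{\mathrm{val}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\MOT}{\textsf{MOT}}
\newcommand{\LP}{\textsf{LP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{The Computational Complexity of\\ Martingale Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the cost of solving the \emph{martingale optimal transport} (\MOT) problem grows with the number of dates and of assets. When the joint law of the assets is prescribed at each of $N$ dates and has at most $m$ atoms, we prove that every Lipschitz payoff, however path-dependent, can be priced and superhedged to accuracy $\eps$ in time $(mN)^{O(\eps^{-2})}$. The usual linear program has $m^N$ variables. The exponent does not depend on the dimension and is optimal up to a constant factor, already for one asset. When only the law of each single asset is prescribed, as in option markets, we prove that approximating the upper price of an at-the-money European basket call within a fixed relative error is \PSPACE-complete, although for one maturity this price has a closed form. It follows that nearly optimal superhedges cannot in general be represented by networks of polynomial size, unless \PSPACE{} collapses to the second level of the polynomial hierarchy.
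\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 49Q22, 68Q17; secondary 60G42, 90C05, 91G60.

\noindent\emph{Keywords.} Martingale optimal transport, robust hedging, basket option, curse of dimensionality, approximation scheme, \PSPACE-completeness.

\section{Introduction}

The \emph{optimal transport} (\textsf{OT}) problem looks for the best coupling of given probability distributions. In its multi-marginal form, the data are distributions $\mu_1,\dots,\mu_N$ on $\R^d$ and a function $c:(\R^d)^N\to\R$. One maximizes
\begin{equation}\label{eq:obj}
\E_\P\big[c(S_1,\dots,S_N)\big]
\end{equation}
over the laws $\P$ of a random path $(S_1,\dots,S_N)$ such that
\begin{equation}\label{eq:marg}
\P\circ S_k^{-1}=\mu_k,\quad\text{for }k=1,\dots,N.
\end{equation}
If every $\mu_k$ has $m$ atoms, this is a \emph{linear programming} (\LP) problem in $m^N$ variables. Much is known about when it can be solved quickly:
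\begin{enumerate}
\item For $N=2$ the \LP{} problem has polynomial size, and entropic regularization handles large instances, see Benamou et al.\ \cite{BCCNP}.
\item For large $N$, Altschuler and Boix-Adser\`a \cite{AB1} gave polynomial algorithms when $c$ has a special structure, such as bounded treewidth or bounded rank.
\item Outside such classes the problem is \textsf{NP}-hard to approximate, even for sums of pairwise interactions \cite{AB2}.
\end{enumerate}

The \emph{martingale optimal transport} (\MOT) problem adds the constraint
\begin{equation}\label{eq:mart}
\E_\P[S_{k+1}\mid S_1,\dots,S_k]=S_k,\quad\text{for }k=1,\dots,N-1.
\end{equation}
Here $S_k$ is the vector of the prices of $d$ assets at date $k$, the marginals are implied by quoted options, and the value is the highest arbitrage-free price of the payoff $c$, see \cite{BHLP,GHLT}. Guo and Ob{\l}\'oj \cite{GO} proved that this value is a limit of \LP{} problems, obtained by discretizing the marginals and relaxing \eqref{eq:mart}. They closed with the problem of finding efficient algorithms for many dates and many assets. The dependence of the value on the marginals has since been studied in depth \cite{BP,Wiesel,BrJ,MW}, and numerical methods have been built on entropic regularization \cite{DM}, neural networks \cite{EK,EGLO} and linear programming \cite{CLS}.

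Two obstacles remain. The first is the number of dates. Engstr\"om, K\"allblad and Karlsson \cite{EKK} treat many dates when the payoff depends on the past through one auxiliary state variable, but for a general payoff the known \LP{} formulations are exponential in $N$. The second is the number of assets. Markets do not quote joint laws, so in practice \eqref{eq:marg} is replaced by one constraint for each date and each asset \cite{GO,Lim,EGLO}. The input is then short, while the set of possible price vectors is exponential in $d$.

This paper shows that the first obstacle can be removed and that the second cannot. For any fixed accuracy, we solve the \MOT{} problem in time polynomial in $m$ and $N$ for \emph{every} payoff that is Lipschitz in the uniform norm, and we identify the best possible exponent up to a constant factor. Nothing of this kind holds for \textsf{OT}: it is the martingale constraint that makes the problem tractable. With single-asset marginals, the same constraint has the opposite effect. For one maturity, the upper price of a basket call is given by the comonotone coupling \cite{HLW}. We prove that adding the marginals at earlier maturities makes it \PSPACE-complete to approximate. To our knowledge, these are the first polynomial approximation scheme for \MOT{} with general path-dependent payoffs and the first completeness theorem for its value.

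Several ingredients have precedents. Recording a martingale only when it has moved far enough is a classical device \cite{Lepingle}, used by Dolinsky and Soner \cite{DS} to prove duality in continuous time. Writing a path-dependent \MOT{} problem as a flow on an enlarged state space is the approach of \cite{EKK}. Goldberg and Chen \cite{GC} found, by another method, a scheme for optimal stopping that is polynomial in the horizon. Earlier hardness results in option pricing include \textsf{NP}-hardness of static bounds in several dimensions \cite{BPop}, \#\textsf{P}-hardness of a robust price with prescribed ranges of returns \cite{LL}, and \PSPACE-hardness for options with unbounded compounding \cite{BrP}. In our reduction the payoff is a plain call, and the whole instance is encoded in the marginals. It starts from the theorem of Condon, Feigenbaum, Lund and Shor \cite{CFLS} on games against nature \cite{Papa}.

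After fixing the setting below, we state the results in Section \ref{sec:main}. Section \ref{sec:scheme} constructs the scheme and gives examples. Section \ref{sec:proofs} proves the two lower bounds, and Section \ref{sec:summary} lists open questions. Two supplementary proofs are in the appendix.

\subsection{Preliminaries}

We work on the space of paths $x=(x_1,\dots,x_N)\in(\R^d)^N$, with $N\ge2$. The coordinate process is $S_k=(S^1_k,\dots,S^d_k)$ and its filtration is $(\Fc_k)$. There are two kinds of data. \emph{Joint marginals} $\bmu=(\mu_k)$ prescribe the law of each $S_k$. \emph{Single-asset marginals} $\vmu=(\mu_{k,i})$ prescribe the law of each $S^i_k$. Unless we say otherwise, these laws are finitely supported and are given as lists of rational atoms and weights. We put $E_k:=\supp(\mu_k)$ in the first case and $E_k:=\prod_i\supp(\mu_{k,i})$ in the second, and $E:=E_1\times\dots\times E_N$.

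Running times are counted in bit operations. A general payoff is given by an oracle, which returns the rational number $c(x)$ at any rational path $x$. The class \PSPACE{} consists of the decision problems that can be solved with polynomial memory. It contains the polynomial hierarchy, and in particular $\textsf{NP}\subseteq\Sigma_2^p\subseteq\PSPACE$. Both inclusions are believed to be strict, see \cite{AroraBarak}.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the Euclidean, $\ell_1$ and $\ell_\infty$ norms on $\R^d$. For a path, $\|x\|:=\max_k|x_k|$. Lipschitz constants of payoffs refer to $\|\cdot\|$.
\item $G$ is a standard normal variable, and $\Bach(s,K):=\E[(sG-K)^+]$ is the Bachelier call price with volatility $s$ and strike $K$. It is nondecreasing in $s$.
\item $\mathrm{TV}(\P,\Q):=\sup_A|\P[A]-\Q[A]|$.
\end{itemize}

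\section{Main results}\label{sec:main}

Our results cover the relaxed problems of \cite{GO} as well as the exact one, so we recall their definition.

\begin{definition}
For $\eta\ge0$, let $\Mc_\eta(\bmu)$ be the set of laws $\P$ with marginals $\bmu$ such that
\[
\E_\P\Big[\big|\E_\P[S_{k+1}\mid\Fc_k]-S_k\big|_1\Big]\le\eta,\quad\text{for }k=1,\dots,N-1,
\]
and let $\pp_\eta(\bmu)$ be the supremum of \eqref{eq:obj} over this set. A \emph{superhedge} is a pair $(\psi,H)$ with
\begin{equation}\label{eq:hedge}
\sum_{k=1}^N\psi_k(x_k)+\sum_{k=1}^{N-1}H_k(x_1,\dots,x_k)\cdot(x_{k+1}-x_k)\ge c(x),\quad\text{for all }x\in E.
\end{equation}
Its \emph{cost} is $\sum_k\int\psi_k\,d\mu_k+\eta\sum_k\max|H_k|_\infty$. The same definitions apply to $\vmu$, with $\psi_k$ a sum of functions $\psi_{k,i}$ of one asset each, priced under $\mu_{k,i}$.
\end{definition}

We omit the index $\eta$ when it is zero, and we only consider data for which $\Mc_\eta$ is nonempty. Integrating \eqref{eq:hedge} shows that every superhedge costs at least $\pp_\eta$.

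\begin{theorem}\label{thm:scheme}
Let $\eps\in(0,1]$ and $\eta\in[0,1/N]$. Suppose that each $\mu_k$ has at most $m$ atoms, all in the Euclidean unit ball of $\R^d$, and that $c$ is $1$-Lipschitz. There is a deterministic algorithm which returns a number $v$, a law $\P\in\Mc_\eta(\bmu)$ and a superhedge $(\psi,H)$ such that
\[
v-\eps/2\;\le\;\E_\P[c]\;\le\;\pp_\eta(\bmu)\;\le\;\mathrm{cost}(\psi,H)\;\le\;v+\eps/2 .
\]
It evaluates $c$ at most $(mN)^{128\eps^{-2}+2}$ times and runs in time $(mN)^{O(\eps^{-2})}\poly(d,\ell)$, where $\ell$ bounds the bit length of the input numbers and of the oracle's answers.
\end{theorem}

\begin{theorem}\label{thm:oracle}
Let $d=1$, $0<\eps\le1/22$ and $N\ge\eps^{-2}$. There are marginals $\bmu$ on $[-1,1]$, with at most $1/\eps$ atoms each, with the following property. Any randomized algorithm which, for every $1$-Lipschitz payoff, finds $\pp(\bmu)$ within $\eps$ with probability at least $2/3$, needs in the worst case at least
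\[
(2\eps^2N)^{\eps^{-2}/1000}
\]
evaluations of the payoff.
\end{theorem}

\begin{remark}\label{rem:scheme}
(i) For $N\ge\eps^{-4}$ and $1/\eps\le m\le N$, the two theorems show that the complexity of the problem is $N^{\Theta(\eps^{-2})}$. We have not optimized the constants. The results concern the growth in $N$ and $m$, and we do not claim that the scheme is fast when $\eps$ is small.

(ii) For $\eta=0$, the output is an exact martingale with exactly the prescribed marginals. For $\eta>0$, the theorem solves to accuracy $\eps$ the \LP{} problems which approximate a general \MOT{} problem in \cite[Theorem 2.2]{GO}. The error of that discretization is a separate matter.

(iii) Without the martingale constraint, $2^{N-1}/3$ evaluations are needed for every $\eps<1/2$, see the end of Section \ref{ssec:oracle}.
\end{remark}

We turn to single-asset marginals. Theorem \ref{thm:scheme} remains true for them if $m$ is read as $\max_k\#E_k$, but this number is exponential in $d$. The next result shows that an efficient algorithm cannot be expected even for the European basket call. Write $\pp_\eta(\vmu;K)$ for the value when
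\[
c=\big(S^1_N+\dots+S^d_N-K\big)^+ .
\]
If only the terminal marginals are prescribed, this value is the infimum of $\sum_i\int(y-K_i)^+\mu_{N,i}(dy)$ over $K_1+\dots+K_d=K$, see \cite{HLW}. It was observed in \cite{EGLO} that earlier maturities can tighten the bounds for European payoffs.

\begin{theorem}\label{thm:hard}
There is an absolute constant $\gamma\in(0,1)$ such that the following holds for every language $\Lc\in\PSPACE$. Given a word $w$ and an integer $1/\delta\ge1$, one can compute, in time polynomial in the length of $w$ and in $1/\delta$, single-asset marginals $\vmu$ with $\Mc(\vmu)\ne\emptyset$ and positive integers $s$ and $1/\eta$ such that
\begin{enumerate}
\item[\rm(i)] if $w\in\Lc$, then $\pp(\vmu;K)\ge\Bach(s,K)-\delta s$ for all $K\in\R$;
\item[\rm(ii)] if $w\notin\Lc$, then $\pp_\eta(\vmu;K)\le\Bach\big((1-\gamma)s,K\big)+\delta s$ for all $K\in\R$.
\end{enumerate}
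All the assets start at $0$ and take integer values. These values, as well as $s$ and $1/\eta$, are bounded by a polynomial in the length of $w$ and in $1/\delta$.
\end{theorem}

In financial terms, the highest implied volatility of an index that is compatible with the smiles of its constituents cannot be found within a fixed percentage. A matching upper bound holds for any reasonable payoff.

\begin{theorem}\label{thm:space}
Suppose that the values of $c$ on $E$ are rational numbers of polynomial bit length, computable in polynomial space. Then $\pp(\vmu)$ can be computed within $2^{-b}$ in space polynomial in $b$ and in the length of the input.
\end{theorem}

For a rational $\Lambda>1$, let $\textsc{Basket}(\Lambda)$ be the following problem. Given $\vmu$ and rational numbers $K$ and $p>0$, decide whether $\pp(\vmu;K)\ge p$ or $\pp(\vmu;K)\le p/\Lambda$, knowing that one of the two holds. A call is \emph{at the money} if $K$ is the mean of the basket.

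\begin{corollary}\label{cor:main}
{\rm(i)} There is $\Lambda_0>1$ such that $\textsc{Basket}(\Lambda_0)$ is \PSPACE-complete for at-the-money calls.

{\rm(ii)} For general strikes, $\textsc{Basket}(\Lambda)$ is \PSPACE-complete for every $\Lambda>1$.

{\rm(iii)} Suppose that, for all $\vmu$, the at-the-money call has a superhedge which costs at most $\sqrt{\Lambda_0}$ times its value and is computed by Boolean circuits of size polynomial in the length of $\vmu$. Then $\PSPACE=\Sigma_2^p$.
\end{corollary}

\begin{proof}
Membership in \PSPACE{} follows from Theorem \ref{thm:space}. For hardness, fix an integer $z\ge0$ and take $K=zs$ in Theorem \ref{thm:hard}. The two bounds become $s(\Bach(1,z)-\delta)$ and $s(\Bach(1-\gamma,z)+\delta)$. The ratio $\Bach(1,z)/\Bach(1-\gamma,z)$ equals $1/(1-\gamma)$ at $z=0$ and tends to infinity with $z$. Choosing first $z$, then a small constant $\delta$, and then $p$ as a fixed rational multiple of $s$, we obtain (i) and (ii).

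Under the hypothesis of (iii), an instance of (i) has value at most $p/\Lambda_0$ if and only if there exist circuits of polynomial size which have cost below $p$ and satisfy \eqref{eq:hedge} for all $x\in E$. The cost, and the inequality at a given $x$, can be checked in polynomial time. Hence the complement of every language in \PSPACE{} is in $\Sigma^p_2$, and \PSPACE{} is closed under complement.
\end{proof}

\begin{remark}
(i) ReLU networks of polynomial size, with rational weights of polynomial bit length, can be evaluated by circuits of polynomial size. Part (iii) is thus a limit on the expressive power of the neural superhedges proposed in \cite{EK,EGLO}, whatever the training method.

(ii) Adding a constant to every asset makes the prices positive and only shifts the strike. Nor does the gap depend on the marginals being discrete. By \cite[Section 3.1]{EGLO}, any marginals $\vmu'$ with $\sum_i\mathcal W_1(\mu'_{k,i},\mu_{k,i})\le\eta/2$ for all $k$ satisfy $\pp(\vmu';K)\le\pp_\eta(\vmu;K)+N\eta/2$, where $\mathcal W_1$ is the Wasserstein distance. Our construction has $N\eta\le\delta$. Now add to each asset an independent Gaussian random walk with small, inverse polynomial, variance. The lower bound in Theorem \ref{thm:hard}\,(i) persists by Jensen's inequality, and the upper bound persists with $2\delta$ in place of $\delta$. The new marginals have smooth positive densities, and their call prices increase strictly with maturity.

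(iii) Both $d$ and $N$ grow in Theorem \ref{thm:hard}, and the error is measured relative to the volatility of the basket. In our instances this volatility is much smaller than the sum of the volatilities of the assets.
\end{remark}

\section{A numerical scheme for $\pp(\bmu)$: path compression}\label{sec:scheme}

A bounded martingale makes few large moves, however many dates there are. We therefore remember only the large moves, together with the current price. The payoff is evaluated on the compressed path, while the constraints are imposed on the true prices.

\subsection{The compressed linear program}

\paragraph{Step 1: Compression.}
Fix $\theta\in(0,1/2]$. Given a path $x$ in the unit ball, set $\hat x_1:=x_1$, $q_1:=0$ and
\[
\hat x_{k+1}:=\begin{cases}x_{k+1}&\text{if }|x_{k+1}-\hat x_k|>\theta(1+q_k),\\ \hat x_k&\text{otherwise,}\end{cases}
\qquad q_{k+1}:=q_k+|\hat x_{k+1}-\hat x_k|^2 .
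\]
The threshold grows with the variation already recorded. This bounds the number of jumps on every path, while the error can still be hedged.

\begin{lemma}\label{lem:compress}
The path $\hat x$ has at most $2/\theta^2$ jumps, and
\begin{equation}\label{eq:pathwise}
\|x-\hat x\|\le2\theta-2\theta\sum_{k=1}^{N-1}\hat x_k\cdot(x_{k+1}-x_k).
\end{equation}
\end{lemma}

\begin{proof}
Let $t_k:=\theta(1+q_k)$. If $\hat x_{k+1}\neq\hat x_k$, then $t_k<2$ and $t_{k+1}\ge t_k(1+\theta t_k)$, so
\[
\frac1{t_k}-\frac1{t_{k+1}}\ge\frac{\theta}{1+\theta t_k}\ge\frac\theta2 .
\]
The sequence $1/t_k$ starts at $1/\theta$, is nonincreasing and stays positive. This bounds the number of jumps.

Next let $A_k:=q_k+|x_k-\hat x_k|^2$, so that $A_1=0$. In both cases of the definition, $A_{k+1}=q_k+|x_{k+1}-\hat x_k|^2$. Therefore
\[
A_{k+1}-A_k=|x_{k+1}|^2-|x_k|^2-2\hat x_k\cdot(x_{k+1}-x_k).
\]
Summing gives $q_N\le A_N\le1-2\sum_k\hat x_k\cdot(x_{k+1}-x_k)$. Since $\|x-\hat x\|\le\theta(1+q_N)$ by construction, \eqref{eq:pathwise} follows.
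\end{proof}

\paragraph{Step 2: The flow problem.}
Take $\theta:=\eps/8$ and $L:=\lfloor128\eps^{-2}\rfloor$. The \emph{state} of a path at date $k$ is $z=(\hat x_1,\dots,\hat x_k;x_k)$, and we write $\mathsf s(z):=x_k$. Since $q_k$ is a function of $z$, the next state is a function $\Gamma(z,x_{k+1})$. Let $Z_k$ be the set of states at date $k$ of the paths in $E$. These sets can be listed by forward recursion. A state is determined by $x_1$, $x_k$ and at most $L$ pairs formed by a date and an atom. Hence
\begin{equation}\label{eq:count}
\#Z_k\le m^2(mN)^L .
\end{equation}
For $z\in Z_N$ put $\hat c(z):=c(\hat x_1,\dots,\hat x_N)$. Let $v$ be the maximum of $\sum_{z\in Z_N}w_N(z)\hat c(z)$ over nonnegative variables $w_k(z)$ and $p_k(z,y)$, with $z\in Z_k$ and $y\in E_{k+1}$, subject to
\begin{align}
&w_k(z)=\sum_yp_k(z,y),\qquad w_{k+1}(z')=\sum_{\Gamma(z,y)=z'}p_k(z,y),&&k<N,\label{eq:lp1}\\
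&\sum_{\mathsf s(z)=y}w_k(z)=\mu_k[\{y\}]\quad\text{for }y\in E_k,&&k\le N,\label{eq:lp2}\\
&\sum_z\Big|\sum_yp_k(z,y)\big(y-\mathsf s(z)\big)\Big|_1\le\eta,&&k<N.\label{eq:lp3}
\end{align}
With one slack variable for each absolute value, this is an \LP{} problem.

\paragraph{Step 3: The model and the hedge.}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
Given $\P\in\Mc_\eta(\bmu)$, let $w_k$ be the law of the state at date $k$, and let $p_k$ be the joint law of this state and $S_{k+1}$. Then \eqref{eq:lp1} and \eqref{eq:lp2} hold, and \eqref{eq:lp3} follows from Jensen's inequality. Conversely, given a feasible point, draw the first state from $w_1$, and in state $z$ draw the next price from $p_k(z,\cdot)/w_k(z)$. By induction, the state at date $k$ has law $w_k$. As the state is a function of the past prices, the resulting law belongs to $\Mc_\eta(\bmu)$. Thus
\[
v=\max_{\P\in\Mc_\eta(\bmu)}\E_\P\big[c(\hat S)\big].
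\]
By \eqref{eq:pathwise}, every $\P\in\Mc_\eta(\bmu)$ satisfies $\E_\P\|S-\hat S\|\le2\theta(1+N\eta)\le\eps/2$. The law built from an optimal flow therefore has $\E_\P[c]\ge v-\eps/2$.

An optimal solution of the dual \LP{} problem consists of functions $u_k$ and $H^0_k$ on $Z_k$, and $\psi_k$ on $E_k$, such that $u_1(z)\le\psi_1(\mathsf s(z))$, $\hat c\le u_N$ and
\[
u_{k+1}\big(\Gamma(z,y)\big)\le u_k(z)+H^0_k(z)\cdot\big(y-\mathsf s(z)\big)+\psi_{k+1}(y),
\]
and such that $(\psi,H^0)$ has cost $v$. Summing along a path shows that $(\psi,H^0)$ superhedges $c(\hat x)$. Add $2\theta$ to $\psi_1$ and put $H_k:=H_k^0-2\theta\hat x_k$. By \eqref{eq:pathwise}, the new pair superhedges $c$, at a cost of at most $v+2\theta(1+N\eta)\le v+\eps/2$.

The payoff is evaluated at most $\#Z_N$ times. The bounds on the complexity follow from \eqref{eq:count}, since an \LP{} problem and its dual can be solved in polynomial time \cite{Schrijver}. The law and the hedge are returned as tables indexed by the states.
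\end{proof}

\subsection{Examples}

The construction uses \eqref{eq:lp2} only as a linear constraint on the law of $S_k$. It may be replaced by other such constraints, for instance by single-asset marginals or by quoted prices.

\begin{example}
Calls on the median of the fixings, on the average of the $r$ highest fixings, or on the maximum of a moving average are $1$-Lipschitz, and so are covered by Theorem \ref{thm:scheme}. Suppose in addition that the payoff depends only on the successive values of the path and not on how long each is held, as for options on the range or the drawdown. Then the dates of the jumps need not be stored. If all the marginals lie on a common set of $m$ points, there are at most $(m+1)^{L+2}$ states at each date, and the size of the \LP{} problem is linear in $N$.
\end{example}

\begin{example}
Let $d=1$, and suppose that the data are finitely many call quotes for an asset with arbitrary real values in $[-1,1]$. Let every $E_k$ be one grid of mesh at most $\eps$ which contains $\pm1$ and all the strikes. Embed a calibrated martingale in a continuous one, and let it run after the last date until it reaches $\pm1$. Replace $S_k$ by the first grid point visited from date $k$ onwards. By optional stopping, we obtain a martingale on the grid with the same call prices, at distance at most $\eps$ from $S$. So the scheme, with the quotes in place of \eqref{eq:lp2}, finds the supremum over \emph{all} calibrated martingales within $2\eps$. Its running time is polynomial in the number of dates and of quotes.
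\end{example}

\section{Proofs}\label{sec:proofs}

This section proves Theorems \ref{thm:oracle} and \ref{thm:hard}. Theorem \ref{thm:space} is proved in Appendix \ref{sec:app}.

\subsection{Optimality of the exponent}\label{ssec:oracle}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Put $r:=\lfloor1/(11\eps)\rfloor\ge2$, $h:=1/(2r)$, $D:=r^2$ and $n:=\lfloor(N-1)/D\rfloor$. Then $D\ge\eps^{-2}/484$ and $n\ge6\eps^2N$. Let $X_0=0,X_1,\dots,X_D$ be the simple random walk with step $h$, stopped at $\pm1$. It takes at most $4r+1\le1/\eps$ values. By Kolmogorov's inequality, it reaches $\pm1$ with probability at most $Dh^2=1/4$.

For $t\in\{1,\dots,n\}^D$, define a price path as follows. It starts at $0$. At the date $1+(j-1)n+a$, where $1\le j\le D$ and $1\le a\le n$, it equals $X_j$ if $a\ge t_j$ and $X_{j-1}$ otherwise. It is constant from the date $1+Dn$ onwards. If $t$ is random and independent of $X$, this path is a martingale. If moreover each $t_j$ is uniform, its marginals do not depend on the joint law of $t$. We take them as $\bmu$.

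Identify $\{1,\dots,n\}^D$ with $(\Z/n\Z)^D$, and split it into the $n^{D-1}$ cosets of the diagonal. For a coset $\tau$, let $A_\tau$ be the set of the paths obtained from some $t\in\tau$ and some walk that avoids $\pm1$. Such a path determines $t$. The sets $A_\tau$ are thus disjoint subsets of $(h\Z)^N$, and the $1$-Lipschitz payoffs
\[
c_\tau(x):=\big(h/2-\mathrm{dist}(x,A_\tau)\big)^+
\]
are positive on disjoint sets. If $t$ is uniform on $\tau$, then each $t_j$ is uniform. So the value for $c_\tau$ is at least $3h/8>2\eps$, whereas the value for the zero payoff is $0$.

Run an algorithm that makes at most $Q$ evaluations on the zero payoff. For some $\tau$, the probability that it queries a point of $\{c_\tau>0\}$ is at most $Q/n^{D-1}$. Outside this event, its runs on $0$ and on $c_\tau$ with the same random bits coincide. Its output must be at most $\eps$ with probability at least $2/3$ in the first case, and at most $1/3$ in the second. Hence
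\[
Q\ge n^{D-1}/3\ge(n/3)^{D-1}\ge(2\eps^2N)^{D/2},
\]
which gives the claim.
\end{proof}

For Remark \ref{rem:scheme}\,(iii), take all the marginals uniform on $\{-1,1\}$. Apply the last paragraph to the $2^{N-1}$ payoffs $(1-\mathrm{dist}(\cdot,\{x,-x\}))^+$, $x\in\{-1,1\}^N$, each of which has \textsf{OT} value $1$.

\subsection{Hardness of the basket call}

Two assets can be correlated only at dates when both move. We construct marginals which force each asset to store a sign in its price level, and to move later at dates determined by that sign. Some signs can be chosen by the model, while the martingale condition makes the others fair coin tosses. Maximizing the variance of the basket then amounts to playing a game against nature. A central limit argument turns this variance into call prices.

\paragraph{Step 1: A game on a graph.}
Consider a finite ordered set of \emph{spins}, each labelled \emph{choice} or \emph{chance}. A \emph{play} is a random vector $(\omega_v)$ of signs $\pm1$, adapted to some filtration indexed by the spins, such that each chance spin is uniform conditionally on the preceding $\sigma$-field. The initial $\sigma$-field need not be trivial. By backward induction, the largest expectation of a function of $\omega$ over all plays is attained when each choice spin is a deterministic function of the earlier spins.

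\begin{theorem}[Condon, Feigenbaum, Lund and Shor \cite{CFLS}]\label{thm:cfls}
There are an integer $r\ge1$ and rational constants $0\le\alpha_0<\alpha_1\le1$ such that the following holds for every $\Lc\in\PSPACE$. From a word $w$ one can compute in polynomial time an ordered set of labelled spins and a list of $T\ge1$ tests, each a Boolean function of $r$ spins. The largest expected fraction $\alpha(w)$ of tests passed by a play is at least $\alpha_1$ if $w\in\Lc$, and at most $\alpha_0$ otherwise.
\end{theorem}

This is the theorem of \cite{CFLS} that \PSPACE{} has debates against a random player whose verifier uses logarithmically many coins and reads a bounded number of bits. The spins are the bits of the debate, and there is one test for each outcome of the verifier's coins. The constants are absolute because it suffices to treat one complete language.

A \emph{cut game} consists of labelled ordered spins and a list of edges $e=(u,v,\sigma_e,g_e)$. Here $u\ne v$ are spins, $\sigma_e$ is a sign and $g_e$ is a positive integer. Parallel edges are allowed. We say that $e$ is \emph{satisfied} if $\omega_v=\sigma_e\omega_u$, and we put
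\[
W:=\sum_eg_e^2,\qquad \val:=\max_{\text{plays}}\ \E\Big[\sum_eg_e^2\,\one_{\{e\text{ is satisfied}\}}\Big].
\]
The game is \emph{regular} if it has two properties. First, every chance spin belongs to exactly one edge, whose other end is a choice spin. Second, the edges with $g_e>1$ are listed first, and no spin belongs to two of them.

\begin{lemma}\label{lem:game}
There is a rational constant $\gamma_0\in(0,1/2]$ such that, for every $\Lc\in\PSPACE$, one can compute from $w$ in polynomial time a regular cut game and a rational $t\in[0,W]$, with $W\ge1$ polynomially bounded, for which
\[
\val\ge t\ \text{ if }w\in\Lc,\qquad\val\le t-\gamma_0W\ \text{ if }w\notin\Lc .
\]
\end{lemma}

\begin{proof}
Start from Theorem \ref{thm:cfls}. For each test, on the spins $v_1,\dots,v_r$ say, and each pattern $a\in\{-1,1\}^r$ that it accepts, append a choice spin $z$ at the end of the order and consider
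\begin{equation}\label{eq:quad}
(1+\omega_z)\Big(2-r+\sum_{j=1}^ra_j\omega_{v_j}\Big).
\end{equation}
The second factor is $2$ if the spins match $a$, and is nonpositive otherwise. The maximum of \eqref{eq:quad} over $\omega_z$ is therefore $4$ or $0$ accordingly. So the sum $F$ of all these expressions has largest expectation $4T\alpha(w)$.

Add a choice spin $o$ at the beginning of the order, and multiply the monomials of degree one in $F$ by $\omega_o$. This does not change the largest expectation, because replacing a play $\omega$ by $\omega_o\omega$ gives a play and preserves all products of two spins. Up to a constant, $F$ is now a sum of at most $3r2^rT$ terms
\[
\sigma\omega_u\omega_v=2\cdot\one_{\{\omega_v=\sigma\omega_u\}}-1,\qquad u\ne v.
\]
Make each term an edge with $g_e=1$, and delete the chance spins that belong to no edge. This cut game has value $\val_0=2T\alpha(w)+b$, for an explicit number $b$.

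To make it regular, treat each chance spin $v$, of degree $D_v$, as follows. Insert a new chance spin $v'$ just before $v$, relabel $v$ as a choice spin, and put the edge $(v',v,+1,g_v)$ with $g_v:=\lceil\sqrt{D_v}\rceil$ at the head of the list. The new value is $\val_0+\sum_vg_v^2$. Indeed, this is achieved by always choosing $\omega_v=\omega_{v'}$. Conversely, given a play of the new game, replace each such $\omega_v$ by $\omega_{v'}$. Each change loses at most $D_v$ on the old edges and gains $g_v^2\ge D_v$ on the new one, and the result is a play of the old game.

Since $g_v^2\le4D_v$, we have $W\le27r2^rT$. The lemma follows with $t:=2T\alpha_1+b+\sum_vg_v^2$ and $\gamma_0:=(\alpha_1-\alpha_0)/(14r2^r)$. If $W=0$ or $t\notin[0,W]$, the answer is known at once and we output a fixed game.
\end{proof}

\paragraph{Step 2: The marginals of one block.}
Fix the game of Lemma \ref{lem:game}, let $n$ be its number of spins, and set
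\[
R:=2\sum_eg_e,\qquad M:=\lceil9nR^2/\gamma_0\rceil .
\]
A \emph{block} has one asset of \emph{unit} $M$ for each chance spin, and $M$ assets of unit $1$, called \emph{copies}, for each choice spin. Its calendar begins with one \emph{opening date} for each asset, in the order of the spins. Then come two \emph{test dates} $(e,+1)$ and $(e,-1)$ for each edge, in the order of the list.

The marginals of an asset are those of its \emph{reference martingale}. This starts at $0$, and stays constant except in the following cases.
\begin{itemize}
\item At its opening date, a copy jumps to a uniform point of $\{\pm R,\pm3R\}$. Its \emph{label} is $+1$ if this point is $\pm R$, and $-1$ if it is $\pm3R$.
\item At its opening date, the asset of a chance spin with edge $e$ jumps to a uniform point of $\{\pm2g_eM\}$. Its label is the sign of this point.
\item At the date $(e,\tau)$, where $e=(u,v,\sigma_e,g_e)$, the assets of $u$ with label $\tau$ and the assets of $v$ with label $\sigma_e\tau$ are \emph{active}. An active asset moves up or down by $g_e$ times its unit, with equal probabilities.
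\end{itemize}
Call the point reached at the opening date the \emph{centre}. Afterwards, a copy stays within $R/2$ of its centre and a chance asset stays within $g_eM$ of it. The price therefore determines the centre and the label. Hence, at any date other than the opening date of a copy, the reference martingale moves from $x$ to $x\pm a(x)$, for an integer $a(x)\ge0$ which depends only on the asset, the date and $x$. The key property is that, at such a date,
\begin{equation}\label{eq:rigid}
|y-x|\ge a(x)\quad\text{for all atoms $x$ before the move and $y$ after it.}
\end{equation}
This is clear if $a(x)=0$, and at an opening date. Let $x$ be active at a test date. If $y$ has another centre, then $|y-x|\ge R\ge g_e$ for a copy, and $|y-x|\ge2g_eM$ for a chance asset. Suppose that $y$ has the same centre. If this is the first test move of the asset, then $x$ is the centre and $|y-x|=a(x)$. Otherwise, regularity gives $a(x)=1$. All the paths with this centre have made the same steps up to sign, so $y-x$ is odd. This proves \eqref{eq:rigid}.

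We call a path of several assets \emph{admissible} if each coordinate has positive probability under its reference martingale.

\paragraph{Step 3: The variance of one block.}
Let $\xi$ be the sum of the final prices of the assets of a block. Let $C_0$ be the sum of $4g_e^2$ over the edges that contain a chance spin, and put
\[
V:=M^2(C_0+2W+2t),\qquad\text{so that}\quad M^2\le V\le8M^2W .
\]

\begin{lemma}\label{lem:block}
{\rm(i)} If $\val\ge t$, some martingale with the prescribed marginals has $\E[\xi^2]\ge V$.

{\rm(ii)} If $\val\le t-\gamma_0W$, every martingale on admissible paths has $\E[\xi^2]\le(1-\gamma_0/8)V$.
\end{lemma}

\begin{proof}
In both parts, $\E[\xi^2]$ is the sum over the dates of the expected squared increments of the basket.

(i) Take an optimal play whose choice spins are functions of the earlier spins, and multiply it by an independent fair sign revealed at the start. We obtain an optimal play $\omega$ in which every spin is uniform. Give each asset of $v$ the label $\omega_v$. This determines the opening move of a chance asset. For a copy, choose the sign of the opening move by a fresh fair coin. At each test date, move all the active assets in the same direction, given by a fresh fair coin.

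The prices form a martingale, since the label of a copy is known before its opening date. Each asset has the law of its reference martingale. The opening dates of the chance assets contribute $M^2C_0$. The two test dates of $e$ contribute $4g_e^2M^2$ if $e$ is satisfied, since both ends then move together, and $2g_e^2M^2$ otherwise. Hence $\E[\xi^2]\ge M^2(C_0+2W+2\val)\ge V$.

(ii) Only one asset moves at an opening date, so these dates contribute at most $M^2C_0+9nMR^2$. Let $f_v(\tau)$ be the fraction of the assets of $v$ that have label $\tau$. At the date $(e,\tau)$, the basket moves by at most $g_eM\big(f_u(\tau)+f_v(\sigma_e\tau)\big)$, and
\[
\sum_{\tau=\pm1}\big(f_u(\tau)+f_v(\sigma_e\tau)\big)^2\le2+2\sum_{\tau=\pm1}f_u(\tau)f_v(\sigma_e\tau).
\]
For each spin $v$, select one of its assets uniformly at random, independently of the prices and of the other selections, and let $\omega_v$ be its label. Given the prices, the last sum is the probability that $e$ is satisfied. The opening move of a chance asset takes two opposite values and has conditional mean zero, so its sign is fair given the past. Thus $\omega$ is a play, for the filtration generated by the selections and the prices. Since $9nMR^2\le\gamma_0M^2W$, we get
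\[
\E[\xi^2]\le M^2(C_0+2W+2\val)+\gamma_0M^2W\le V-\gamma_0M^2W\le(1-\gamma_0/8)V.\qedhere
\]
\end{proof}

\paragraph{Step 4: The market.}
Set $\rho:=4nMR$. This number bounds $\sqrt V$, and also the sum over a block of the largest absolute prices of its assets. Take
\[
J:=(4\rho/\delta)^6
\]
blocks, with disjoint sets of assets and consecutive calendars, preceded by a date at which all prices are $0$. Each asset is constant outside the calendar of its block. This defines $d$, $N$ and $\vmu$. The marginals can be computed in polynomial time by forward recursion, and independent reference martingales give an element of $\Mc(\vmu)$.

By \eqref{eq:rigid}, every element of $\Mc(\vmu)$ lives on admissible paths. This is an instance of the decomposition into irreducible components of \cite{BJ}. We prove a quantitative version.

\begin{lemma}\label{lem:correct}
For every $\eta\ge0$ and $\P\in\Mc_\eta(\vmu)$, there is a martingale law $\Q$ on admissible paths with $\mathrm{TV}(\P,\Q)\le7N\rho^2\eta$.
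\end{lemma}

\begin{proof}
At the opening date of a copy, the marginals alone force its move to be admissible. Consider any other move $\Delta:=S^i_{k+1}-S^i_k$. By \eqref{eq:rigid}, $\Delta^2-a(S^i_k)^2$ is a nonnegative integer, which vanishes exactly when the move is admissible. The marginals are those of the reference martingale, so $\E_\P[(S^i_{k+1})^2-(S^i_k)^2]=\E_\P[a(S^i_k)^2]$. Therefore
\[
\E_\P\big[\Delta^2-a(S_k^i)^2\big]=-2\E_\P[S^i_k\Delta]\le2\rho\,\E_\P\Big[\big|\E_\P[\Delta\mid\Fc_k]\big|\Big].
\]
Summing over $i$, the probability of an inadmissible increment at a given date is at most $2\rho\eta$.

We now define the transitions of $\Q$. After an admissible history of $\P$-probability zero, use independent reference transitions. After any other admissible history, let $p$ be the conditional law of the next increment under $\P$, let $b_0$ be its mean, and let $\pi$ be the mass it gives to inadmissible increments. Move this mass to one admissible increment. The new law $p'$ has a mean $b$ with
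\[
\beta:=|b|_\infty\le|b_0|_1+2\rho\pi .
\]
The admissible increments form a product set. Each factor is either $\{0\}$, in which case that coordinate of $b$ vanishes, or contains two opposite nonzero integers. So if $\beta>0$, some law $p''$ on admissible increments has mean $-b/\beta$. The transition $(p'+\beta p'')/(1+\beta)$, read as $p'$ if $\beta=0$, is centred and admissible. Its distance from $p$ in total variation is at most $\pi+\beta$.

Couple $\P$ and $\Q$ date by date for as long as the paths agree. The probability that they ever differ is at most the sum over the dates of the $\P$-expectation of $(1+2\rho)\pi+|b_0|_1$. This is at most $N\big((1+2\rho)2\rho+1\big)\eta\le7N\rho^2\eta$.
\end{proof}

The last ingredient is a form of Lindeberg's replacement argument, proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:clt}
Let $\xi_1,\dots,\xi_J$ be martingale differences bounded by $\rho$, and let $0\le\sigma\le\rho$. If all their conditional variances are at most $\sigma^2$, then
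\[
\E\big[(\xi_1+\dots+\xi_J-K)^+\big]\le\Bach\big(\sigma\sqrt J,K\big)+2\rho J^{1/3},\quad\text{for all }K\in\R.
\]
If they are all at least $\sigma^2$, the expectation is at least $\Bach(\sigma\sqrt J,K)-2\rho J^{1/3}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Put
\[
s:=\big\lfloor\sqrt{JV}\big\rfloor,\qquad\eta:=\frac{\delta}{28JN\rho^3},\qquad\gamma:=\frac{\gamma_0}{32}.
\]
All the parameters are polynomially bounded. We have $s\ge\sqrt J$ and $s\ge M\ge32/\gamma_0$, and the choice of $J$ gives $2\rho J^{1/3}=\delta\sqrt J/2\le\delta s/2$. Let $\xi_j$ be the sum of the final prices in block $j$. The final value of the basket is $\xi_1+\dots+\xi_J$.

(i) If $w\in\Lc$, run the martingale of Lemma \ref{lem:block}\,(i) independently in each block. Lemma \ref{lem:clt} with $\sigma^2=V$ gives $\pp(\vmu;K)\ge\Bach(s,K)-\delta s/2$.

(ii) Let $w\notin\Lc$ and $\P\in\Mc_\eta(\vmu)$, and take $\Q$ from Lemma \ref{lem:correct}. Under both laws the basket lies in $[-J\rho,J\rho]$, so
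\[
\E_\P[c]\le\E_\Q[c]+14JN\rho^3\eta=\E_\Q[c]+\delta/2 .
\]
Under $\Q$, $\xi_j$ is the increment of the basket over the calendar of block $j$. Conditionally on the history before this block, Lemma \ref{lem:block}\,(ii) applies. So the $\xi_j$ are martingale differences with conditional variances at most $\sigma^2:=(1-\gamma_0/8)V$. Finally,
\[
\sigma\sqrt J\le(1-\gamma_0/16)(s+1)\le(1-\gamma)s,
\]
and Lemma \ref{lem:clt} gives $\E_\P[c]\le\Bach((1-\gamma)s,K)+\delta s$.
\end{proof}

\section{Summary and possible extensions}\label{sec:summary}

Theorems \ref{thm:scheme} and \ref{thm:oracle} show that, at a fixed accuracy, the \MOT{} problem with a Lipschitz payoff is polynomial in the number of dates, with an exponent of order $\eps^{-2}$. Theorems \ref{thm:hard} and \ref{thm:space} show that the problem with single-asset marginals is \PSPACE-complete, even for a basket call and even within a fixed relative error. Unless $\textsf{P}=\PSPACE$, a method for many assets and many dates must therefore use further structure in the marginals, or offer a weaker guarantee.

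Our arguments leave several questions open:
\begin{itemize}
\item Suppose that the assets lie in $[0,1]$ and that the weights of the basket sum to one. Is there a scheme, polynomial in both $d$ and $N$, for each fixed \emph{additive} error? Theorem \ref{thm:hard} does not exclude it.
\item What is the complexity of the basket call when $N\ge2$ is fixed and $d$ grows?
\item Is the lower price of a basket call as hard to approximate as the upper price?
\end{itemize}

\appendix
\section{Supplementary proofs}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Let $\tau:=\rho J^{1/3}$ and $X_j:=\xi_1+\dots+\xi_j$, and define
\[
u_j(x):=\E\Big[\big(x+\sqrt{\tau^2+(J-j)\sigma^2}\,G-K\big)^+\Big],\quad\text{for }j=0,\dots,J.
\]
The function $u_j''$ is a normal density with variance at least $\tau^2$, so $u_j''\ge0$ and $|u_j'''|\le\tau^{-2}$. Also $u_{j-1}(x)=\E[u_j(x+\sigma G)]$. Write $\sigma_j^2$ for the conditional variance of $\xi_j$. Expanding $u_j$ to second order at $X_{j-1}$ gives
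\[
\Big|\E\big[u_j(X_j)-u_{j-1}(X_{j-1})\big]-\tfrac12\E\big[u_j''(X_{j-1})(\sigma_j^2-\sigma^2)\big]\Big|\le\frac{\rho^3+2\sigma^3}{6\tau^2}\le\frac{\rho^3}{\tau^2}.
\]
Note that $J\rho^3/\tau^2=\tau$. Summing over $j$, we get $\E[u_J(X_J)]\le u_0(0)+\tau$ in the first case, and $\E[u_J(X_J)]\ge u_0(0)-\tau$ in the second. It remains to observe that $u_J(x)-(x-K)^+$ and $u_0(0)-\Bach(\sigma\sqrt J,K)$ both lie in $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Below, $\poly$ denotes a polynomial in the length of the input. Let $C=2^{\poly}$ bound $|c|$ on $E$.

\emph{Step 1: Usable arcs.} A \emph{flow} for asset $i$ is a family of probability measures $\pi_k$ on $\supp(\mu_{k,i})\times\supp(\mu_{k+1,i})$, $k<N$, such that consecutive ones have matching marginals and $\sum_y\pi_k(x,y)(y-x)=0$ for all $k$ and $x$. The two-date laws of a martingale on these supports form a flow, and every flow arises from a Markov martingale. A flow is \emph{calibrated} if its marginals are the $\mu_{k,i}$. An arc $(k,x,y)$ is \emph{usable} if some calibrated flow charges it.

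The usable arcs are found by solving one \LP{} problem of polynomial size for each arc. Averaging basic optimal solutions gives a calibrated flow $\pi^0_i$ with mass at least $\kappa=2^{-\poly}$ on every usable arc. Let $\mathcal Q$ be the polytope of martingale laws on $E$ under which every asset follows usable arcs. It contains $\Mc(\vmu)$.

\emph{Step 2: A bound on the multipliers.} For $\Q\in\mathcal Q$, put
\[
e(\Q):=\sum_{k,i,x}\big|\Q[S^i_k=x]-\mu_{k,i}[\{x\}]\big|,
\]
and let $\pi_i$ be the flow of asset $i$ under $\Q$. By Hoffman's error bound for linear systems, in the form of \cite[Theorem 10.5]{Schrijver}, there are a constant $A=2^{\poly}$ and calibrated flows $\pi_i'$ whose entries differ from those of $\pi_i$ by at most $Ae(\Q)$. Let $\lambda:=2Ae(\Q)/\kappa$. If $0<\lambda\le1$, define $\pi_i''$ by
\[
(1-\lambda)\pi_i+\lambda\pi_i''=(1-\lambda/2)\pi_i'+(\lambda/2)\pi_i^0 .
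\]
On a usable arc, $\lambda\pi''_i\ge-Ae(\Q)+\lambda\kappa/2=0$, and on any other arc $\pi_i''=0$. So $\pi''_i$ is a flow. If $\Q''$ is the law of independent Markov martingales with these flows, then $(1-\lambda)\Q+\lambda\Q''\in\Mc(\vmu)$. Hence $\E_\Q[c]\le\pp(\vmu)+2\lambda C$, and this is trivially true when $\lambda=0$ or $\lambda>1$. With $\Psi:=4AC/\kappa=2^{\poly}$, the minimax theorem now gives
\begin{align*}
\pp(\vmu)&=\max_{\Q\in\mathcal Q}\big\{\E_\Q[c]-\Psi e(\Q)\big\}\\
&=\min_{|\psi_{k,i}|\le\Psi}\Big\{\sum_{k,i}\int\psi_{k,i}\,d\mu_{k,i}+\max_{\Q\in\mathcal Q}\E_\Q\Big[c-\sum_{k,i}\psi_{k,i}(S^i_k)\Big]\Big\}.
\end{align*}

\emph{Step 3: Enumeration.} The last expression in braces is $2dN$-Lipschitz in $\psi$ for the uniform norm. It therefore suffices to run through a grid of functions $\psi$, each described by a number of bits polynomial in $b$ and in the length of the input.

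For each $\psi$, the inner maximum is given by backward induction. The value at a history $(x_1,\dots,x_k)$ is the largest average of the values at its successors, over the laws with mean $x_k$ that follow usable arcs. Such laws exist by Step 1. The maximum is attained at an extreme law, which has at most $d+1$ affinely independent atoms, and whose weights solve a linear system. We enumerate these supports, compute the successor values recursively, and round each result to precision $2^{-b}/(2N)$. At the first date we maximize over $x_1\in E_1$. Averages and maxima do not amplify errors, so the total rounding error is at most $2^{-b}/2$. The recursion has depth $N$ and each level uses polynomial space, which completes the proof.
\end{proof}

\end{document}
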